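\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\usepackage[margin=2.8cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathcal F}
\newcommand{\I}{\mathcal I}
\newcommand{\fa}{\mathfrak a}
\newcommand{\dd}{\mathrm d}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title[Expansion of the law of the maximum]{The maximum of the 2d scale-inhomogeneous discrete Gaussian free field: Asymptotic expansion and exact rates in the regime of weak correlations}
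\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fels and Hartung showed that, in the regime of weak correlations, the centred maximum of the scale-inhomogeneous discrete Gaussian free field on a box of side length $N$ has a randomly shifted Gumbel limit. We expand its law, in total variation, in powers of $1/\log N$ and $\log\log N$, to as many orders as the variance profile has derivatives at its end points. The limit and the coefficients are expressed through subcritical Gaussian multiplicative chaos. The exact rate of convergence is $(\log\log N)^2/\log N$. The best affine normalisation improves it to exactly $\log\log N/\log N$ if the initial variance is positive, and to $1/\log N$ if it vanishes. The proofs use conditional Poisson approximation and Gaussian interpolation.
\end{abstract}
\maketitle

\section{Introduction}
The scale-inhomogeneous discrete Gaussian free field is obtained from the planar discrete Gaussian free field (DGFF) by weighting each length scale separately. It is the lattice counterpart of variable-speed branching Brownian motion. When the small scales carry more weight than the large ones, its maximum has the same centring as the maximum of independent Gaussians, but a different limit law. This paper determines how that limit is approached. We first define the model and then state the results.

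\subsection{The discrete Gaussian free field}
Let $V_N=[0,N]^2\cap\Z^2$, $V_N^o=[1,N-1]^2\cap\Z^2$ and $\partial V_N=V_N\setminus V_N^o$. We write $|\cdot|$ for the maximum norm, $|\cdot|_2$ for the Euclidean norm, and
\[ n=\log N,\qquad \ell=\log\log N. \]
Let $S$ be simple random walk and $\tau_Q$ its exit time from a finite set $Q\subset\Z^2$. Set $G_Q(v,w)=\frac\pi2\E_v\sum_{i<\tau_Q}1_{\{S_i=w\}}$ and $G_N=G_{V_N^o}$. In this normalisation the potential kernel $\fa$ satisfies $\fa(0)=0$ and
\begin{equation}\label{eq:pot}
G_Q(v,w)=\E_w[\fa(S_{\tau_Q}-v)]-\fa(w-v),\qquad \fa(w)=\log|w|_2+c_0+O(|w|^{-2}),
\end{equation}
where $c_0=\gamma_{\rm Euler}+\frac32\log2$, see \cite[Chapter 4]{LL}.

\begin{definition}
The DGFF $\phi$ on $V_N$ is the centred Gaussian field with covariance $G_N$. The pinned DGFF $\phi^\circ$ on $\Z^2$ is the centred Gaussian field with covariance $\fa(w)+\fa(w')-\fa(w-w')$, the Green kernel of $\Z^2\setminus\{0\}$.
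\end{definition}

\subsection{The two-dimensional scale-inhomogeneous discrete Gaussian free field}
For integers $r\ge0$ let $Q_r(v)=\{w\in V_N^o:|w-v|<r\}$ and $\phi_{v,r}=\E[\phi_v\mid\phi_w,\,w\notin Q_r(v)]$. Thus $\phi_{v,0}=\phi_v$ and $\phi_{v,N}=0$. For fixed $v$ the increments $\xi_{v,r}=\phi_{v,r-1}-\phi_{v,r}$ are independent.

\begin{definition}
Let $\sigma:[0,1]\to[0,\infty)$. The scale-inhomogeneous DGFF is
\begin{equation}\label{eq:def}
\psi_v=\sum_{r=1}^N\sigma(\lambda_r)\,\xi_{v,r},\qquad \lambda_r=\Big(1-\frac{\log 2r}{n}\Big)_+ .
\end{equation}
\end{definition}
This is the field $\int_0^1\sigma(\lambda)\,\dd\phi_v(\lambda)$ of \cite{FH1}. There $\phi_v(\lambda)$ is the conditional expectation of $\phi_v$ given the field outside the box of side length $N^{1-\lambda}$ around $v$, which jumps by $\xi_{v,r}$ at $\lambda_r$. We put $\I(s)=\int_0^s\sigma^2$, $\sigma_0=\sigma(0)$ and $\sigma_1=\sigma(1)$.

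\section{Main results}
Fix an integer $J\ge1$. The following is in force throughout.

\begin{assumption}\label{ass}\leavevmode
\begin{enumerate}
\item[(a)] $\I(s)<s$ for $s\in(0,1)$, $\I(1)=1$, and $\sigma_0<1<\sigma_1$.
\item[(b)] For $i=0,1$ there is a polynomial $P_i$ with $\sigma(s)=P_i(s)+o(|s-i|^J)$ as $s\to i$.
\item[(c)] $\sigma$ has finite $p$-variation for some $p<\infty$.
\end{enumerate}
\end{assumption}

For $J=1$, (a) and (b) are the hypotheses of \cite{FH1}. Condition (c) holds for every profile of bounded variation and every piecewise H\"older profile. Remark \ref{rem:reg} explains why some such condition is needed. Let
\[ \psi_N^*=\max_{v\in V_N}\psi_v,\qquad m_N=2n-\ell/4,\qquad F_N(z)=\PP(\psi_N^*-m_N\le z). \]
By \cite[Theorem 2.1]{FH1}, $F_N(z)\to\E\exp(-\beta Ye^{-2z})$ for some constant $\beta$ and some random variable $Y$. We do not use this result.

To describe $\beta$ and $Y$, let $D=(0,1)^2$. Let $G$ be its Dirichlet Green function, normalised so that $G(x,x')=-\log|x-x'|_2+f(x)+o(1)$ as $x'\to x$. Here $f$ is the logarithm of the conformal radius, and we put $f_\circ=f(\frac12,\frac12)$. Let $\varphi$ be the continuum free field with covariance $G$, extended by zero, and let $\varphi_\varepsilon$ be its radial mollification. As $\sigma_0<1$, the Gaussian multiplicative chaos
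\[ \mathcal M(\dd x)=\lim_{\varepsilon\to0}e^{2\sigma_0\varphi_\varepsilon(x)-2\sigma_0^2\Var\varphi_\varepsilon(x)}\dd x \]
exists as a weak limit in probability and has mean $\dd x$ \cite{Ka,Be}. Define
\begin{gather*}
\theta=\PP\big(\phi^\circ_w\le2\sigma_1\fa(w)\ \text{for all }w\in\Z^2\big),\qquad \beta=\frac{\theta}{2\sqrt{2\pi}}\,e^{2\sigma_1^2(f_\circ+c_0)},\\
Y=\int_De^{2\sigma_0^2(f-f_\circ)}\dd\mathcal M,\qquad \nu=\beta e^{-2z}e^{2\sigma_0^2(f-f_\circ)}\mathcal M,\\
F(z)=\E\exp(-\beta Ye^{-2z}),\qquad U(z)=\E\Big[e^{-\nu(D)}\Big(\iint G\,\dd\nu\,\dd\nu-\int f\,\dd\nu\Big)\Big].
\end{gather*}

\begin{thm}\label{thm:exp}
We have $\beta>0$. There are smooth functions $F_{j,i}$, independent of $N$, and numbers $e_N=o(\ell^{J+1}n^{-J})$ such that
\begin{equation}\label{eq:main}
F_N(z)=F(z)-e_NF'(z)+\sum_{j=1}^J\frac1{n^j}\sum_{i=0}^{2j}\Big(z-\frac\ell4\Big)^iF_{j,i}(z)+\mathcal E_N(z),
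\end{equation}
where, for every $q\ge0$,
\[ \int_\R(1+|z|)^q\,|\dd\mathcal E_N(z)|=o(n^{-J}). \]
The $F_{j,i}$ and each of their derivatives are $O(e^{-2|z|})$, and for some constant $c_1$,
\begin{equation}\label{eq:first}
F_{1,2}=\tfrac14F',\qquad F_{1,1}=2\sigma_0^2U+c_1F'.
\end{equation}
If $\sigma$ is $C^J$ in a neighbourhood of $1$, one can take $e_N=0$.
\end{thm}

For profiles that are smooth near $0$ and $1$, for instance step functions, this is an expansion to all orders. The number $e_N$ is a Riemann sum error in $\Var\psi_v$. The weight in the error bound allows one to expand all moments. For example,
\[ \E\psi_N^*=m_N+\tfrac12\big(\gamma_{\rm Euler}+\E\log(\beta Y)\big)-(1+o(1))\frac{\ell^2}{64n}. \]

The case $J=1$ already gives the exact rates. Let $\|g\|_*$ denote either $\sup|g|$ or $\int|\dd g|$, corresponding to the Kolmogorov and the total variation distance. Let $\mathcal V$ be the linear span of $F'(z)$ and $zF'(z)$, and let $\dist_*$ denote distance in $\|\cdot\|_*$.

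\begin{thm}\label{thm:rate}
As $N\to\infty$,
\[ \|F_N-F\|_*\sim\frac{\|F'\|_*}{64}\,\frac{(\log\log N)^2}{\log N}. \]
Moreover, there is a constant $c_*\in(0,\infty)$ such that
\[ \inf_{a>0,\,b\in\R}\|F_N(a\,\cdot+b)-F\|_*\sim
\begin{cases}c_*\,\log\log N/\log N,&\sigma_0>0,\\ c_*/\log N,&\sigma_0=0.\end{cases} \]
In the first case $c_*=\frac12\sigma_0^2\dist_*(U,\mathcal V)$.
\end{thm}

\begin{rem}\label{rem:reg}
The fields \eqref{eq:def} see $\sigma$ only at the countably many points $\lambda_r$, as $r$ and $N$ vary. Take a smooth profile and set it to zero at those points that lie in a compact interval $I\subset(0,1)$ with $\int_I\sigma^2>0$. This preserves (a) and (b). By the proof of Lemma \ref{lem:cov} i., it lowers all variances to at most $(1-c)n$, and so it changes the leading order of the maximum. Hence (c) cannot simply be dropped. We do not claim that it is the weakest possible condition, and we obtain no rates outside the regime (a).
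\end{rem}

\subsection{Related work}
For $\sigma\equiv1$, convergence of the maximum is due to Bramson, Ding and Zeitouni \cite{BDZ}, with an extension to general log-correlated fields in \cite{DRZ}. The extremal process was found by Biskup and Louidor \cite{BL}. The inhomogeneous field goes back to Arguin and Zindy \cite{AZ}. Arguin and Ouimet \cite{AO} found the leading order of its maximum and Fels \cite{Fe} the logarithmic correction. The closest works are those of Fels and Hartung \cite{FH1,FH2}, which prove convergence of the maximum and of the extremal process under weak correlations, without a rate. The event defining $\theta$ is the one on which their cluster law is conditioned. The corresponding results for variable-speed branching Brownian motion are due to Bovier and Hartung \cite{BH}.

For $N^2$ independent Gaussians, Hall \cite{Ha} showed that the best affine normalisation gives the rate $1/\log N$. Rootz\'en \cite{Ro} treated stationary sequences. By Theorem \ref{thm:rate}, Hall's rate is lost as soon as the shift is random. Orthant probabilities such as $\theta$ occur as extremal indices in the work of Hsing, H\"usler and Reiss \cite{HHR}. Our expansion of the Poisson intensity is analogous to the Edgeworth expansion of Gr\"ubel and Kabluchko \cite{GK} for the profile of a branching random walk.

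\subsection{Outline of proof}
As in \cite{BDZ}, we condition on the DGFF along a grid. We let the number of cells grow with $N$, fast enough that the errors of this decomposition are smaller than every power of $1/n$. A localisation of high vertices, of the kind used in \cite{BH,FH1}, and the Chen--Stein method show that the number of high local maxima is conditionally almost Poisson. Laplace inversion gives an exact formula for its intensity, which we expand at the saddle point. The result depends on $N$ through the covariances at macroscopic and at microscopic distances. We expand in these by Gaussian interpolation. Finally, log-concavity of $F_N$ upgrades the approximation to total variation.

\medskip\noindent\textit{Outline of the paper:} Section \ref{sec:aux} introduces the auxiliary processes and states the estimates on them. Theorems \ref{thm:exp} and \ref{thm:rate} are proved in Sections \ref{sec:pf1} and \ref{sec:pf2}. Appendix \ref{app:cov} lists the tools we quote and proves the covariance estimates. Appendices \ref{app:chaos} and \ref{app:theta} contain the two interpolation arguments.

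\section{Auxiliary processes}\label{sec:aux}
Constants $c,C>0$ may depend on $\sigma$ and on fixed orders of expansion, but not on $N$, which is large. Estimates are uniform in the vertices. We write $\|Z\|=(\E Z^2)^{1/2}$. A quantity is \emph{negligible} if it is $O(n^{-A})$ for every $A$, and $\approx$ denotes equality up to a negligible error. A sequence $g_N$ \emph{has an expansion} with leading term $g^{[0]}$ if $g_N=\sum_{j=0}^Jn^{-j}g^{[j]}+o(n^{-J})$ with $g^{[j]}$ independent of $N$. For functions on $D^m$ this is meant in $L^q(D^m)$ for every $q<\infty$.

\subsection{The coarse field and the local field}
By (a) and (b) there is $\kappa\in(0,1]$ with
\begin{equation}\label{eq:kappa}
\I(s)\le s-\kappa\min(s,1-s),\qquad s\in[0,1].
\end{equation}
Set
\[ \alpha=\kappa/10,\quad k=\ell^3,\quad\epsilon=e^{-\ell^2},\quad R=\lfloor e^k\rfloor,\quad r_0=\lfloor Ne^{-k}\rfloor,\quad r_\pm=\lfloor r_0e^{\pm\alpha k}\rfloor. \]
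Both $\epsilon$ and $\epsilon^{-C}e^{-ck}$ are negligible. The \emph{grid} consists of the vertices with a coordinate divisible by $r_0$, and $\F$ is the $\sigma$-algebra generated by $\phi$ on the grid. Let $\delta(v)=\dist(v,\partial V_N)$. A vertex $v$ is \emph{good} if $\delta(v)\ge Ne^{-\alpha k}$ and its distance to the grid is at least $r_-$. A point $x\in D$ is good if $\lfloor Nx\rfloor$ is good. The proportion of bad vertices is $O(e^{-\alpha k})$.

Write $\psi_v(a,b]$ for the part of the sum \eqref{eq:def} with $a<r\le b$. With independent standard Gaussians $\zeta_v$, independent of $\phi$, define
\[ \hat\psi_v=\psi_v(0,r_+]+\E\big[\psi_v(r_+,N]\mid\F\big],\qquad \chi_v=\psi_v(0,R^2]+\epsilon\zeta_v . \]
For good $x$ and $v=\lfloor Nx\rfloor$ let
\[ H(x)=\E[\psi_v\mid\F],\qquad d_N(x)=\Var\hat\psi_v-n. \]
For bad $x$ let $H(x)=0$ and $d_N(x)=d(x)$, where
\[ d(x)=\sigma_0^2(f(x)-f_\circ)+\sigma_1^2(f_\circ+c_0). \]
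We call $H$ the coarse field and denote its covariance by $K_N$.

For good $v$ let $X_v=\psi_v(0,2R^2]$ and $\eta_w=\chi_{v+w}-\chi_v$, $|w|\le2R$. The functional $\xi_{u,r}$ vanishes on functions harmonic in $Q_r(u)$. By the Gibbs--Markov property, the local field $(X_v,\eta)$ is therefore independent of $\phi$ outside $Q_{2R^2}(v)$, and its law does not depend on $v$. Put
\begin{gather*}
\Gamma_N(w)=\tfrac12\Var\eta_w,\qquad M_v=\{\eta_w<0\text{ for all }0<|w|\le R\},\\
\theta_N(\gamma)=\E\big[e^{\gamma X_v-\gamma^2\Var(X_v)/2}\,1_{M_v}\big],\qquad\gamma\in\mathbb C.
\end{gather*}
The function $\theta_N$ is entire. Since $\Var X_v\le Ck$,
\begin{equation}\label{eq:thetabd}
|\theta_N(\gamma)|\le e^{Ck(\operatorname{Im}\gamma)^2}.
\end{equation}

\begin{prop}\label{prop:theta}
Each derivative $\theta_N^{(l)}(2)$, $l\ge0$, has an expansion. The leading term of $\theta_N(2)$ is $\theta$, and $\theta>0$.
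\end{prop}
The proof is given in Appendix \ref{app:theta}.

\subsection{Functionals of the multiplicative chaos}
Let $\mathcal H$ be the space of finite sequences $h=(h_m)_{m\ge0}$ with $h_0\in\R$ and $h_m\in\bigcap_{q<\infty}L^q(D^m)$. Put $\|h\|_q=\sum_m\|h_m\|_q$. We identify a function on $D^m$ with the sequence that has it as its only non-zero entry. Define
\[ L_z(h)=\E\Big[e^{-\nu(D)}\sum_m\int h_m\,\dd\nu^{\otimes m}\Big]. \]
Thus $F'(z)=2L_z(1_D)$ and $U(z)=L_z(G)-L_z(f)$. Note that $\nu=e^{-2z}\omega\mathcal M$ with the bounded weight $\omega=\theta e^{2d}/(2\sqrt{2\pi})$.

Call a centred Gaussian field $X$ on $D$ \emph{regular} if it is the sum of a field continuous on $\bar D$ and an independent field constant on the squares of a finite partition, and if its covariance satisfies
\begin{equation}\label{eq:reg}
K_X(x,x')\le\sigma_0^2\log(1/|x-x'|)+C_0 .
\end{equation}
Define $L^X_z$ like $L_z$, with $\nu$ replaced by $\nu_X(\dd x)=e^{-2z}\omega(x)e^{2X(x)-2K_X(x,x)}\dd x$. For a symmetric kernel $\Delta$, let $\mathcal D_\Delta$ be the linear map on $\mathcal H$ given on functions $h$ of $m$ variables by
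\[ \mathcal D_\Delta h=4h\sum_{a<b\le m}\Delta(x_a,x_b)-4h\sum_{a\le m}\Delta(x_a,x_{m+1})+2h\,\Delta(x_{m+1},x_{m+2}). \]
The three terms are functions of $m$, $m+1$ and $m+2$ variables.

\begin{lemma}\label{lem:chaos}
Let $X$ be regular, $h\in\mathcal H$, $j\ge0$ and $m\ge1$. The following hold for all $z\in\R$, with constants and an exponent $q<\infty$ that depend only on $\sigma$, $C_0$, $j$, $m$ and the length of $h$.
\begin{enumerate}
\item[i.] If $h_0=0$, then $|L_z^X(h)|\le Ce^{-2z}\|h\|_q$ and $|\partial_z^jL_z(h)|\le Ce^{-2|z|}\|h\|_q$.
\item[ii.] With $\Delta=K_X-\sigma_0^2G$,
\[ L_z^X(h)=\sum_{i<m}\frac1{i!}L_z(\mathcal D_\Delta^ih)+O\big(e^{-2z}\|h\|_q\|\Delta\|_q^m\big). \]
\end{enumerate}
\end{lemma}
The proof is given in Appendix \ref{app:chaos}.

\subsection{Covariance estimates}
The first lemma separates the scales. The second expands the covariances at the two ends. Both are proved in Appendix \ref{app:cov}.

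\begin{lemma}\label{lem:cov}\leavevmode
\begin{enumerate}
\item[i.] For all $v$, $\Var\psi_v\le n+C$. If $1\le r\le\delta(v)$, then $\Var\psi_v(0,r]=n-n\I(\lambda_r)+O(1)$.
\item[ii.] If $v,w$ are good and $1\le r\le\min(r_-,e^{-\alpha k}|v-w|)$, then $\Cov(\psi_v,\psi_w(0,r])\approx0$.
\item[iii.] If $v$ is good, $|w-v|\le2R$ and $r\ge R^2$, then $\|\psi_v(r,N]-\psi_w(r,N]\|\approx0$.
\item[iv.] If $v$ is good, then $\|\psi_v-\hat\psi_v\|\approx0$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:covexp}\leavevmode
\begin{enumerate}
\item[i.] There are numbers $e_N$ as in Theorem \ref{thm:exp} such that $d_N-e_N$ has an expansion with leading term $d$. Moreover, $\sup|d_N-d|\le k^C/n$.
\item[ii.] $K_N$ has an expansion with leading term $\sigma_0^2G$. It satisfies $K_N(x,x)\le Ck$, and \eqref{eq:reg} with $C_0$ independent of $N$.
\item[iii.] There are functions $\Gamma^{[j]}(w)=O(\log^C(2+|w|))$, with $\Gamma^{[0]}=\sigma_1^2\fa$, such that uniformly in $|w|\le2R$,
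\[ \Gamma_N(w)=\sum_{j=0}^Jn^{-j}\Gamma^{[j]}(w)+o(n^{-J})\log^C(2+|w|). \]
\end{enumerate}
\end{lemma}

\section{Proof of Theorem \ref{thm:exp}}\label{sec:pf1}
\subsection{Approximation via a mixed Poisson law}
Define
\[ \Lambda(z)=\sum_{v\text{ good}}\PP(\hat\psi_v>m_N+z,\ M_v\mid\F),\qquad\hat F_N(z)=\E e^{-\Lambda(z)}. \]

\begin{prop}\label{prop:poi}
There is a negligible sequence $\epsilon_N$ such that, for $z\ge-\ell^2/2$,
\[ \hat F_N(z-\epsilon_N)-\epsilon_N\le F_N(z)\le\hat F_N(z+\epsilon_N)+\epsilon_N. \]
\end{prop}

We first localise the high vertices. Let $\mathcal R$ be the set of powers of two in $[\sqrt R,r_-]$. For $r\in\mathcal R$ put
\[ a_r=n\I(\lambda_r),\qquad a_r'=n-a_r,\qquad b_r=n\min(\lambda_r,1-\lambda_r). \]
Since $\sigma$ is bounded and \eqref{eq:kappa} holds,
\begin{equation}\label{eq:ab}
b_r\ge k/2,\qquad\min(a_r,a_r')\le Cb_r,\qquad a_r'\ge\log r+\kappa b_r .
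\end{equation}
For good $v$ define the events
\[ E_v=\{\max(\psi_v,\hat\psi_v)\ge2n-\ell^2\},\qquad B_v=\{\psi_v(0,r]\ge2a_r'-\alpha b_r\text{ for all }r\in\mathcal R\}. \]
The event $B_v$ is independent of $\F$.

\begin{lemma}\label{lem:loc}
The probability that $\psi_v\ge2n-\ell^2$ for some bad $v$ is negligible. So are the following sums over good vertices:
\[ \sum_v\PP(E_v\setminus B_v),\qquad\sum_{R<|v-w|\le4r_+}\PP(E_v\cap B_w),\qquad\sum_{|v-w|\le4r_+}\PP(E_v)\PP(B_w). \]
\end{lemma}

\begin{proof}
We argue with $\psi_v$. By Lemma \ref{lem:cov} iv., the same computations apply to $\hat\psi_v$. Let $\tilde\PP$ be the probability measure with density proportional to $e^{2\psi_v}$. By Lemma \ref{lem:cov} i., every event $E\subset\{\psi_v\ge2n-\ell^2\}$ satisfies
\begin{equation}\label{eq:tilt}
\PP(E)\le CN^{-2}e^{2\ell^2}\,\tilde\PP(E).
\end{equation}
This proves the claim on bad vertices.

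Suppose that $\psi_v\ge2n-\ell^2$ and $\psi_v(0,r]<2a_r'-\alpha b_r$. Then $\psi_v(r,N]>2a_r+\alpha b_r-\ell^2$. Under $\tilde\PP$, the variable $\psi_v(0,r]$ has mean $2a_r'+O(1)$, and $\psi_v(r,N]$ has mean at most $2a_r+C$. So both deviate from their means by at least $\alpha b_r/2$. By \eqref{eq:ab}, one of them has variance at most $Cb_r$. The event thus has $\tilde\PP$-probability at most $e^{-ck}$, and the first sum is negligible.

For the second sum, let $r$ be the largest element of $\mathcal R$ with $r\le e^{-\alpha k}|v-w|$. Then $|v-w|\le Cre^{2\alpha k}$. Markov's inequality for $\exp(2\psi_v+2\psi_w(0,r])$ and Lemma \ref{lem:cov} i., ii. give
\[ \PP(E_v\cap B_w)\le CN^{-2}\exp(2\ell^2-2a_r'+2\alpha b_r). \]
At most $CN^2r^2e^{4\alpha k}$ pairs correspond to a given $r$. By \eqref{eq:ab} and $\kappa=10\alpha$, the sum is at most
\[ C\sum_{r\in\mathcal R}\exp\big(2\ell^2+4\alpha k-2(\kappa-\alpha)b_r\big)\le Cn\exp(2\ell^2-\kappa k/2). \]
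The third sum obeys the same bound, with $r=\max\mathcal R$ for all pairs.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:poi}]
For good $v$ let $I_v(z)$ be the indicator of $\{\hat\psi_v>m_N+z\}\cap M_v\cap B_v$. Given $\F$, it depends only on $\phi$ and $\zeta$ within distance $r_+$ of $v$. The fields in different cells of the grid are conditionally independent. So $I_v$ is conditionally independent of $(I_w:|w-v|>4r_+)$. Also $I_vI_w=0$ if $0<|v-w|\le R$, and $\E[I_w\mid\F]\le\PP(B_w)$. We apply Theorem \ref{thm:agg} conditionally on $\F$ and take expectations. Lemma \ref{lem:loc} bounds both error terms, as well as the effect of removing $B_v$ from the intensity. Hence
\begin{equation}\label{eq:void}
\PP\Big(\sum_vI_v(z)=0\Big)\approx\hat F_N(z),\qquad\text{uniformly in }z\ge-2\ell^2/3.
\end{equation}

By Lemma \ref{lem:cov} iii., iv., a Gaussian union bound and Lemma \ref{lem:loc}, there is a negligible $\epsilon'$ such that the following hold outside an event of negligible probability.
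\begin{itemize}
\item For good $v$ and $|w-v|\le2R$, both $|\psi_v-\hat\psi_v|$ and $|(\psi_w-\psi_v)-(\chi_w-\chi_v)|$ are at most $\epsilon'$.
\item Every $v$ with $\psi_v\ge2n-\ell^2$ is good and satisfies $B_v$. No two such vertices have distance in $(R,2R]$.
\end{itemize}
Then $\sum_vI_v(z+\epsilon')>0$ implies $\psi_N^*>m_N+z$. Conversely, suppose that $\psi_v>m_N+z$, and let $w$ be the almost surely unique maximiser of $\chi$ within distance $2R$ of $v$. Then $\psi_w\ge\psi_v-\epsilon'$. So $w$ is good, $B_w$ holds and $|w-v|\le R$. Therefore $M_w$ holds and $I_w(z-2\epsilon')=1$. Together with \eqref{eq:void} this proves the claim.
\end{proof}

\subsection{Expansion of the mixed Poisson law}
Fix an integer $A\ge J$ and put $m=3A+1$. In this subsection $|z|\le A\ell+1$, so that $e^{-2z}k^Cn^{-m}=O(n^{-A})$. We write
\[ y=z-\ell/4,\qquad W_x(\gamma)=e^{\gamma H(x)-\gamma^2K_N(x,x)/2}. \]

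\smallskip\noindent\textit{Step 1: the intensity.}
Let $x$ be good and $v=\lfloor Nx\rfloor$. The variable $Z=\hat\psi_v-H(x)$ and the event $M_v$ are jointly independent of $\F$. Moreover, $Z-X_v$ is determined by $\phi$ outside $Q_{2R^2}(v)$, so it is independent of $(X_v,\eta)$. Thus
\[ \E[e^{\gamma Z}1_{M_v}]=\theta_N(\gamma)\exp\big(\tfrac12\gamma^2(n+d_N(x)-K_N(x,x))\big). \]
We invert this Laplace transform on the line $\gamma=2+\mathrm is$, where the integral converges absolutely by \eqref{eq:thetabd}. Since $m_N+z=2n+y$ and $e^{-2y}=\sqrt n\,e^{-2z}$, we get
\begin{equation}\label{eq:inv}
N^2\,\PP(\hat\psi_v>m_N+z,\ M_v\mid\F)=e^{-2z}\sqrt{\frac n{2\pi}}\int_\R e^{-ns^2/2}\,\Theta_x(2+\mathrm is)\,\dd s,
\end{equation}
where
\[ \Theta_x(\gamma)=\frac{\theta_N(\gamma)}{\gamma\sqrt{2\pi}}\,e^{-(\gamma-2)y+\gamma^2d_N(x)/2}\,W_x(\gamma). \]
For good $x$ we have $-Ck\le d_N(x)\le C$. Hence $\E|\Theta_x(\gamma)|\le Ce^{Ck(\operatorname{Im}\gamma)^2}$ when $|\operatorname{Re}\gamma-2|\le1/k$. Cauchy's formula gives $\E|\Theta_x^{(2m)}(2+\mathrm is)|\le k^Ce^{Cks^2}$. Taylor's formula in \eqref{eq:inv} now shows that, up to an error $O(n^{-A})$ in $L^1(\PP)$, the intensity $\Lambda(z)$ equals
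\begin{equation}\label{eq:saddle}
e^{-2z}\sum_{j<m}\frac{(-1)^j}{j!\,(2n)^j}\int_D\Theta_x^{(2j)}(2)\,\dd x .
\end{equation}
We have included the bad points, whose contribution is deterministic and negligible.

Write $W_x^{(i)}$ for the $i$-th derivative of $W_x$ at $2$, and let $\nu^{(i)}(\dd x)=e^{-2z}\omega(x)W_x^{(i)}\dd x$. Then $\nu^{(0)}=\nu_H$. By Leibniz's rule, \eqref{eq:saddle} equals $\nu_H(D)+\Xi$, where
\[ \Xi=\sum_{i<2m}\int\pi_i\,\dd\nu^{(i)}. \]
Each $\pi_i(x)$ is a fixed polynomial in $1/n$, $y$, $d_N(x)$, $e^{2(d_N(x)-d(x))}$ and the $\theta_N^{(l)}(2)$. In every monomial the degree in $y$ is at most twice the degree in $1/n$. The part of $\Xi$ without a factor $1/n$ is
\begin{equation}\label{eq:zero}
\int\Big(\frac{\theta_N(2)}\theta e^{2(d_N-d)}-1\Big)\dd\nu_H .
\end{equation}
By Proposition \ref{prop:theta} and Lemma \ref{lem:covexp}, $|\pi_i(x)|\le k^C/n$ for good $x$.

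\smallskip\noindent\textit{Step 2: the exponential.}
Let $\Xi_1$ be the contribution to $\Xi$ of the good $x$ with $|H(x)|\le k^2$. Since $W_x^{(i)}/W_x^{(0)}$ is a polynomial in $H(x)$ and $K_N(x,x)$, we have $|\Xi_1|\le k^Cn^{-1}\nu_H(D)$. Since $K_N(x,x)\le Ck$, the difference $\Xi-\Xi_1$ is negligible in every $L^q(\PP)$. The function $e^{-t}$ is Lipschitz on $[0,\infty)$, so $\hat F_N(z)=\E e^{-\nu_H(D)-\Xi_1}+O(n^{-A})$. We expand $e^{-\Xi_1}$, use that $t^je^{-t/2}$ is bounded, and replace $\Xi_1$ by $\Xi$ again. This gives
\begin{equation}\label{eq:expo}
\hat F_N(z)=\sum_{j<m}\frac{(-1)^j}{j!}\E\big[e^{-\nu_H(D)}\Xi^j\big]+O(n^{-A}).
\end{equation}

\smallskip\noindent\textit{Step 3: integration by parts.}
Let $\nabla_x$ denote the derivative of a functional of $H$ in the direction $K_N(x,\cdot)$. Differentiating the Cameron--Martin identity $\E[W_x(\gamma)\Psi(H)]=\E\Psi(H+\gamma K_N(x,\cdot))$ gives
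\[ \E[W_x^{(i+1)}\Psi]=\E[W_x^{(i)}\nabla_x\Psi]. \]
Furthermore,
\[ \nabla_xW_{x'}^{(i)}=K_N(x,x')\big(2W_{x'}^{(i)}+iW_{x'}^{(i-1)}\big),\qquad\nabla_xe^{-\nu_H(D)}=-2e^{-\nu_H(D)}\int K_N(x,\cdot)\,\dd\nu_H. \]
Each use of these rules lowers the total order of the derivatives in a term of \eqref{eq:expo}. After finitely many steps, the sum in \eqref{eq:expo} takes the form $L_z^H(h)$. The entries of $h$ are fixed polynomials in the $\pi_i(x_a)$ and the $K_N(x_a,x_b)$ with $a\ne b$.

\smallskip\noindent\textit{Step 4: passage to the chaos.}
By Lemma \ref{lem:covexp} ii., $H$ is regular and $\|K_N-\sigma_0^2G\|_q=O(1/n)$ for every $q$. Lemma \ref{lem:chaos} ii. yields
\begin{equation}\label{eq:tilde}
\hat F_N(z)=\tilde F_N(z)+O(n^{-A}),\qquad\tilde F_N(z)=\sum_{j\ge0}\sum_{i\le2j}n^{-j}y^iL_z(h_{N,j,i}).
\end{equation}
The sum is finite. The entries of $h_{N,j,i}\in\mathcal H$ are fixed polynomials in
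\begin{equation}\label{eq:data}
\theta_N^{(l)}(2),\quad d_N(x_a),\quad e^{2(d_N(x_a)-d(x_a))},\quad K_N(x_a,x_b),\quad G(x_a,x_b)\qquad(a\ne b).
\end{equation}
The zeroth entry is $1$ for $h_{N,0,0}$ and $0$ for the others.

\subsection{Conclusion of the proof}
Formula \eqref{eq:tilde} defines $\tilde F_N$ on all of $\R$. We first show that $\tilde F_N$ has the expansion \eqref{eq:main}. Insert into \eqref{eq:data} the expansions from Proposition \ref{prop:theta} and Lemma \ref{lem:covexp}, multiply out using H\"older's inequality, and apply Lemma \ref{lem:chaos} i. Every power of $y$ comes with at least one explicit factor $1/n$, which absorbs powers of $\ell$ in the remainders. So the remainder and its derivative are $o(n^{-J})e^{-|z|}$. Products of $e_N$ with $e_N$ or with $1/n$ also go into the remainder. By \eqref{eq:zero}, the only other term containing $e_N$ is $-2e_NL_z(1_D)=-e_NF'(z)$. Each $F_{j,i}$ has the form $L_z(h)$ with $h_0=0$, so it has the stated decay.

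The terms of order $1/n$ that contain $y$ come from $j=1$ in \eqref{eq:saddle} and \eqref{eq:expo}. To leading order they are
\[ \frac1{2n}\E\Big[e^{-\nu_H(D)}\Big(y^2\nu_H(D)-2y\int(2d+c')\,\dd\nu_H-2y\,\nu^{(1)}(D)\Big)\Big], \]
where $c'=\lim\theta_N'(2)/\theta-\frac12$. Step 3 gives $\E[e^{-\nu_H(D)}\nu^{(1)}(D)]=-2L_z^H(K_N)$. This proves \eqref{eq:first}.

It remains to compare $F_N$ with $\tilde F_N$. By Lemma \ref{lem:chaos} i.,
\begin{equation}\label{eq:tb}
|\tilde F_N(z)-1_{\{z>0\}}|+|\tilde F_N'(z)|+|\tilde F_N''(z)|\le Ce^{-|z|}.
\end{equation}
Proposition \ref{prop:poi} and \eqref{eq:tilde} give $|F_N-\tilde F_N|\le Cn^{-A}$ on $[-A\ell,A\ell]$. By \eqref{eq:tb} and the monotonicity of $F_N$, this bound extends to $\R$.

The function $F_N$ is log-concave, by Pr\'ekopa's theorem \cite{Pr}. Put $s=n^{-A/2}$. At almost every $z$ with $F_N(z)\ge\sqrt s$,
\[ \frac{F_N(z)}s\log\frac{F_N(z+s)}{F_N(z)}\le F_N'(z)\le\frac{F_N(z)}s\log\frac{F_N(z)}{F_N(z-s)}. \]
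Since $F_N(z\pm s)-F_N(z)=\pm s\tilde F_N'(z)+O(s^2)$, both bounds equal $\tilde F_N'(z)+O(\sqrt s)$. On this half-line $F_N$ is absolutely continuous. The complementary half-line has $\dd F_N$-mass at most $\sqrt s$. There $\tilde F_N=O(\sqrt s)$ and $\tilde F_N''=O(1)$, so $\tilde F_N'=O(s^{1/4})$. Hence
\[ \int_{|z|\le2n}(1+|z|)^q\,|\dd(F_N-\tilde F_N)|\le Cn^{q+1-A/8}. \]
The range $|z|>2n$ is negligible, by \eqref{eq:tb}, the bound $\psi_N^*\ge0$ and the union bound $1-F_N(z)\le C\sqrt n\,e^{-2z}$. We now choose $A>8(J+q+1)$. The coefficients of an asymptotic expansion are unique, so the $F_{j,i}$ do not depend on this choice.\qed

\section{Proof of Theorem \ref{thm:rate}}\label{sec:pf2}
We use Theorem \ref{thm:exp} with $J=1$. Since $e_N=o(\ell^2/n)$, it gives $F_N-F=\frac{\ell^2}{64n}F'+o(\ell^2/n)$ in $\|\cdot\|_*$. This is the first claim.

Both norms are invariant under increasing affine changes of variable. So the infimum in the theorem equals $\inf_{a,b}\|F_N-F(a\,\cdot+b)\|_*$. Only pairs with $\|F(a\,\cdot+b)-F\|_*=O(\ell^2/n)$ matter. Evaluating at $z=0,1$ and using $F'>0$, we see that they satisfy $|a-1|+|b|=O(\ell^2/n)$. For such pairs Lemma \ref{lem:chaos} i. gives
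\[ F(az+b)=F(z)+((a-1)z+b)F'(z)+O(\ell^4/n^2)\qquad\text{in }\|\cdot\|_*. \]
The infimum is therefore $\dist_*(F_N-F,\mathcal V)+o(1/n)$. By \eqref{eq:main} and \eqref{eq:first} this equals
\begin{equation}\label{eq:dist}
\frac1n\dist_*\Big(2\sigma_0^2\big(z-\tfrac\ell4\big)U+\tfrac14z^2F'+F_{1,0},\ \mathcal V\Big)+o(1/n).
\end{equation}
As $z\to\infty$ we have $F'(z)\sim2\beta\E[Y]e^{-2z}$, while $F_{1,0}$ and $U$ are $O(e^{-2z})$. Thus $\frac14z^2F'+F_{1,0}\notin\mathcal V$, which settles the case $\sigma_0=0$.

If $\sigma_0>0$, then \eqref{eq:dist} equals $\frac{\sigma_0^2\ell}{2n}\dist_*(U,\mathcal V)+O(1/n)$, and we must show that $U\notin\mathcal V$. Suppose that $U=\frac12(a+a'z)F'$. The behaviour as $z\to\infty$ forces $a'=0$. The function $f$ is bounded above and tends to $-\infty$ at $\partial D$. So there is a closed square $B\subset D$ with $f+a\le C1_B-1$. Also $G\ge c1_{B\times B}$. Hence, for all $z$,
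\begin{align*}
0&=\E\Big[e^{-\nu(D)}\Big(\int(f+a)\,\dd\nu-\iint G\,\dd\nu\,\dd\nu\Big)\Big]\\
&\le\E\big[e^{-\nu(D)}\big(C\nu(B)-c\nu(B)^2-\nu(D)\big)\big]\le C'F(z)-\tfrac12F'(z).
\end{align*}
Integrating gives $F(z)\ge F(0)e^{2C'z}$ for $z<0$. But $Y$ has negative moments of all orders by Theorem \ref{thm:gmc}, so $F(z)=O(e^{2jz})$ for every $j$. This is a contradiction.\qed

\appendix
\section{Quoted tools and covariance estimates}\label{app:cov}

\begin{thm}[{\cite[Theorem 1]{AGG}}]\label{thm:agg}
Let $(I_v)$ be finitely many indicator variables. Suppose that each $I_v$ is independent of $(I_w:w\notin\mathcal N_v)$, where $v\in\mathcal N_v$. Then
\[ \Big|\PP\Big(\sum_vI_v=0\Big)-e^{-\sum_v\E I_v}\Big|\le\sum_v\sum_{w\in\mathcal N_v}\E I_v\,\E I_w+\sum_v\sum_{w\in\mathcal N_v\setminus\{v\}}\E[I_vI_w]. \]
\end{thm}

\begin{thm}[{\cite{AHT}, see \cite[Lemma 2.3]{FK}}]\label{thm:aht}
Let $Z$ be a Gaussian vector in $\R^M$, $M\ge3$, with covariance at least $b^2\,\mathrm{Id}$. Then, for all $x\in\R^M$ and $j\ge1$,
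\[ \sum_{w_1,\dots,w_j}|\partial_{w_1}\cdots\partial_{w_j}\PP(Z\le x)|\le C_jb^{-j}(\log M)^{j/2}. \]
\end{thm}
The cited statement is for covariance $b^2\,\mathrm{Id}$. The general case follows by convolution.

\begin{thm}[{\cite[Theorems 2.1, 2.11, 2.12 and 2.14]{RV}}]\label{thm:gmc}
The mass that $\mathcal M$ gives to a closed ball in $D$ has negative moments of all orders. If $a>1$ and $a\sigma_0^2<1$, then for every regular field $X$ and every square $B$ of side length $r\le1$,
\[ \E\big[(e^{2z}\nu_X(B))^a\big]\le Cr^{2a-2\sigma_0^2a(a-1)}. \]
By Kahane's convexity inequality, $C$ depends on $X$ only through $C_0$.
\end{thm}

\subsection{Box averages}
The variable $\phi_{v,r}$ is the average of $\phi$ under the exit distribution of the walk from $Q_r(v)$, started at $v$. With $\mathfrak h_Q(u)=\E_u\fa(S_{\tau_Q}-v)$, we have
\[ g_{v,r}(u):=\Cov(\phi_{v,r},\phi_u)=G_N(v,u)-G_{Q_r(v)}(v,u)=\mathfrak h_{V_N^o}(u)-\mathfrak h_{Q_r(v)}(u). \]
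The Green kernel of a half-plane is $\fa(u^*-v)-\fa(u-v)$, where $u^*$ is the mirror image of $u$. This and \eqref{eq:pot} give
\begin{equation}\label{eq:Gb}
G_N(v,v)\le\log\delta(v)+C,\qquad G_N(v,w)\le\log\frac N{1+|v-w|}+C.
\end{equation}

\begin{lemma}\label{lem:box}
Let $v,w\in V_N^o$, $1\le r\le N$ and $\bar r=\min(r,\delta(v))$.
\begin{enumerate}
\item[i.] $\mathfrak h_{Q_r(v)}$ and $g_{v,r}$ are $C/\bar r$-Lipschitz on $\Z^2$.
\item[ii.] If $|v-w|\le\bar r/2$, then $\|\phi_{v,r}-\phi_{w,r}\|^2\le C\sqrt{r|v-w|}/\bar r$.
\item[iii.] $\|\phi_{v,r}-\E[\phi_{v,r}\mid\F]\|^2\le Cr_0/\bar r$.
\item[iv.] For $j\ge0$ we have $0\le\Cov(\phi_{v,j},\phi_{w,r})\le G_N(v,w)$. If $r\le|v-w|/2$, then
\[ |\Cov(\phi_{v,j},\phi_w-\phi_{w,r})|\le Cr/\min(|v-w|,\delta(v)). \]
\end{enumerate}
\end{lemma}

\begin{proof}
i. Let $Q=Q_r(v)$ and let $e$ be a unit vector. By the maximum principle, it suffices to bound $\mathfrak h_Q(u+e)-\mathfrak h_Q(u)$ when $u$ or $u+e$ lies outside $Q$. There the increment of $\fa(\cdot-v)$ is $O(1/\bar r)$. So is $G_Q(v,\cdot)$, by comparison with a half-plane. Now use \eqref{eq:pot}, and note that $V_N^o=Q_N(v)$.

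ii. Run walks from $v$ and $w$ with the same steps, and let $Z,Z'$ be their exit points from $Q_r(v)$ and $Q_r(w)$. When one walk exits, the other is within distance $|v-w|$ of a side of its rectangle. Its expected remaining time is thus at most $Cr|v-w|$, and so $\E|Z-Z'|\le C\sqrt{r|v-w|}$. Apply i. to $\Cov(\phi_{v,r},\phi_{v,r}-\phi_{w,r})=\E[g_{v,r}(Z)-g_{v,r}(Z')]$, and then exchange $v$ and $w$.

iii. The left-hand side equals $\E[g_{v,r}(Z)-g_{v,r}(Z'')]$, where $Z''$ is the first point of the grid or of $\partial V_N$ hit by a walk from $Z$. We have $|Z-Z''|\le r_0$.

iv. The first claim holds because $0\le g_{v,j}\le G_N(v,\cdot)$ and $G_N(v,\cdot)$ is superharmonic in $V_N^o$. Within distance $r$ of $w$, the function $g_{v,j}$ is the same for all $j\le\lceil|v-w|/2\rceil$. So the second claim follows from i.
\end{proof}

We next compare with the continuum. Consider a lattice rectangle of diameter at most $L$ and a real rectangle whose sides are within bounded distance of its sides. Start the walk and a Brownian motion at bounded distance from each other. By the Skorokhod embedding \cite[Section 3.4]{LL}, they can be coupled to stay within $L^{2/3}$ for $L^{5/2}$ steps, except with probability $O(1/L)$. Up to another such event, both exits then occur between the times at which the Brownian motion leaves the rectangle shrunk and enlarged by $2L^{2/3}$. These times differ by $O(L^{5/3})$ in expectation. By Doob's inequality, the two exit points have expected distance $O(L^{5/6})$.

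Outside $Q_r(v)$, the function $\log|\cdot-v|_2$ is $C/\bar r$-Lipschitz. So we may use this coupling and \eqref{eq:pot} in the definition of $\mathfrak h_Q$. By Lemma \ref{lem:box} i., we may also use it when averaging $\mathfrak h_Q$ over an exit distribution. To state the consequences, let $G_r^\square(w)=G_{(-r,r)^2}(0,w)$, $v=\lfloor Nx\rfloor$, $w=\lfloor Nx'\rfloor$ and
\[ \phi_v\langle t\rangle=\phi_{v,\lfloor Ne^{-t}/2\rfloor},\qquad\varpi=\min\big(|x-x'|,\dist(x,\partial D),\dist(x',\partial D)\big). \]
If $\dist(x,\partial D)\ge e^{-k}$, then
\begin{equation}\label{eq:diag}
G_r^\square(0)=\log2r+f_\circ+c_0+O(r^{-c}),\qquad G_N(v,v)=n+f(x)+c_0+O(N^{-c}).
\end{equation}
If $\varpi\ge e^{-k}$ and $s,t\in(0,2k]$, then
\begin{equation}\label{eq:cont}
\begin{aligned}
\Var\phi_v\langle t\rangle&=\mathsf v(t,x)+O(N^{-c}),\\
\Cov(\phi_v\langle s\rangle,\phi_w\langle t\rangle)&=\mathsf c(s,t,x,x')+O(N^{-c}).
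\end{aligned}
\end{equation}
Here $\mathsf v$ and $\mathsf c$ are the corresponding Brownian expressions in $D$, which do not depend on $N$. The second line also holds if $s$ or $t$ is infinite.

\subsection{Covariance estimates}
Let $\varrho$ be a fixed function of finite $p$-variation, and define $\psi^\varrho$ by \eqref{eq:def} with $\varrho$ in place of $\sigma$. For $\varepsilon\in(0,1)$, split $[0,1]$ into the intervals on which the $p$-th power of the $p$-variation over $[0,s]$ lies between consecutive multiples of $\varepsilon^p$. This shows that $\varrho$ is uniformly within $\varepsilon$ of a step function with $O(\varepsilon^{-p})$ steps. Taking $\varepsilon=\epsilon$ and summing by parts, we get
\begin{equation}\label{eq:sbp}
\Big\|\psi_v^\varrho(a,b]-\sum_{r=a}^bc_r\phi_{v,r}\Big\|\le C\epsilon\sqrt n,\qquad\sum_rc_r=0,\qquad\sum_r|c_r|\le C\epsilon^{-p},
\end{equation}
with coefficients $c_r$ that do not depend on $v$.

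For the variances we use the signed measure $\mu_v=\sum_r\Var(\xi_{v,r})\delta_{\lambda_r}-n\,\dd\lambda$ on $[0,1]$. It has total variation $O(n)$, and $\Var\psi_v-n=\int\sigma^2\dd\mu_v$. For $0\le t\le\log2\delta(v)$, \eqref{eq:diag} gives
\begin{equation}\label{eq:mu}
\mu_v([1-t/n,1])=G^\square_{\lfloor e^t/2\rfloor}(0)-t=f_\circ+c_0+O(e^{-ct}).
\end{equation}
So $\mu_v(I)=O(e^{-ct})$ for every interval $I\subset[\lambda_{\delta(v)},1-t/n]$. Approximating $\sigma^2$ by a step function within $e^{-ct/(p+1)}$, we obtain for such intervals
\begin{equation}\label{eq:mid}
\Big|\int_I\sigma^2\,\dd\mu_v\Big|\le Cne^{-c't}.
\end{equation}
Fix $t_*=A_0\ell$, with $A_0$ so large that $ne^{-c't_*}=o(n^{-J})$.

\begin{proof}[Proof of Lemma \ref{lem:cov}]
On $[1-t_*/n,1]$ we have $\sigma^2=\sigma_1^2+O(t_*/n)$, and $\mu_v$ has total variation $O(t_*)$ there. With \eqref{eq:mu} and \eqref{eq:mid} this gives $\int_{[\lambda_r,1]}\sigma^2\dd\mu_v=O(1)$ for $r\le\delta(v)$, which is the second claim of i. The first claim follows, because $\Var\psi_v(\delta(v),N]\le C$ by \eqref{eq:Gb} and \eqref{eq:diag}.

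For ii., iii. and iv., combine \eqref{eq:sbp} with parts iv., ii. and iii. of Lemma \ref{lem:box}, respectively. Each time the bound is $C\epsilon^{-2p}e^{-ck}+C\epsilon n$. The same argument proves ii. for $\Cov(\psi_v^\varrho(a,b],\psi_w^{\varrho'}(0,r])$, for all $a<b$ and any two functions $\varrho,\varrho'$ of finite $p$-variation.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:covexp}]
i. Let $x$ be good, $v=\lfloor Nx\rfloor$ and $t_x=-\log\dist(x,\partial D)\le k$. By Lemma \ref{lem:cov} iv., $d_N(x)\approx\int\sigma^2\dd\mu_v$. We split $[0,1]$ into three parts. The middle part $[t_x/n,1-t_*/n)$ contributes $o(n^{-J})$, by \eqref{eq:mid}.

On $[0,t_x/n)$ the total variation of $\mu_v$ is $O(t_x)$. Replacing $\sigma^2$ by its Taylor polynomial at $0$ thus costs $o(n^{-J})t_x^{J+1}$. Since $\mu_v([0,t/n))=\Var\phi_v\langle t\rangle-t$, \eqref{eq:cont} shows that $\int_{[0,t_x/n)}(n\lambda)^j\dd\mu_v$ is within $O(N^{-c})$ of a function of $x$ alone, of size $O(t_x^{j+1})$. For $j=0$ this function is $f(x)-f_\circ$, by \eqref{eq:diag}.

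On $[1-t_*/n,1]$, \eqref{eq:mu} shows that $\int(n(1-\lambda))^j\dd\mu_v$ is a constant up to $o(n^{-J})$. For $j=0$ the constant is $f_\circ+c_0$. With $P$ the Taylor polynomial of $\sigma^2$ at $1$, what remains is
\[ e_N=\int_{[1-t_*/n,1]}(\sigma^2-P)\,\dd\mu_v . \]
This does not depend on $v$ and is $o(t_*^{J+1}n^{-J})$. If $\sigma$ is $C^J$ near $1$, the $t$-derivative of $(\sigma^2-P)(1-t/n)$ is $o(n^{-J})t^{J-1}$. Integration by parts with \eqref{eq:mu} then gives $e_N=o(n^{-J})$, so $e_N$ can be replaced by $0$. All powers of $t_x$ are integrable and the bad points have negligible measure. This proves i.

ii. Let $x,x'$ be good, $v=\lfloor Nx\rfloor$ and $w=\lfloor Nx'\rfloor$. The increments $\xi_{v,r}$ with $r\le r_-$ are independent of $\F$. The others have total variance $O(k)$ and satisfy $\lambda_r\le2k/n$. Hence $\|H(x)\|^2\le Ck$ and $\|H(x)-\sigma_0\E[\phi_v\mid\F]\|\le k^C/n$. By the Gibbs--Markov property, the covariance of $\E[\phi\mid\F]$ is at most $G_N$. So \eqref{eq:reg} follows from \eqref{eq:Gb}.

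For the expansion we may assume $|v-w|>4r_+$, as the other pairs have negligible measure. Then $\varpi\ge e^{-k}$, and $\hat\psi_v$ and $\hat\psi_w$ are conditionally independent given $\F$. Thus $K_N(x,x')\approx\Cov(\psi_v,\psi_w)$.

Write $\sigma=P_0+\varrho$. The field $\psi_v^{P_0}$ is a fixed linear combination of the $n^{-j}T_v^j$, where $T_v^0=\phi_v$ and
\[ T_v^j=\sum_r(n\lambda_r)^j\xi_{v,r}=\int_0^\infty jt^{j-1}\big(\phi_v-\phi_v\langle t\rangle\big)\dd t,\qquad j\ge1. \]
By Lemma \ref{lem:box} iv., for all $s\in(0,\infty]$ and $t>0$,
\[ |\Cov(\phi_v\langle s\rangle,\phi_w-\phi_w\langle t\rangle)|\le C\log(e/\varpi)\min(1,e^{-t}/\varpi). \]
The same bound holds with $v$ and $w$ exchanged, and for the limits in \eqref{eq:cont}. So in $\Cov(T_v^i,T_w^j)$ the integrals may be cut at $2k$, with negligible error. By \eqref{eq:cont}, this covariance is, up to a negligible error, a function of $(x,x')$ alone, of size $O(\log^C(e/\varpi))$. For $i=j=0$ the function is $G$.

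It remains to bound $\Cov(\psi_v^\varrho,\psi_w)$ and $\Cov(\psi_v^{P_0},\psi_w^\varrho)$. The two are treated alike. Write $\psi_w=\sigma_0\phi_w+\psi_w^{\sigma-\sigma_0}$. In $\Cov(\psi_v^\varrho,\psi_w^{\sigma-\sigma_0})$ we may drop the increments with $r\le r_-$, by the last sentence of the previous proof. Cauchy--Schwarz then gives the bound $k^Cn^{-J-1}$. The numbers $\Cov(\xi_{v,r},\phi_w)$ are non-negative, vanish for $r\le|v-w|$, and sum to $G_N(v,w)$. Hence $\Cov(\psi_v^\varrho,\phi_w)=o(n^{-J})\log^{J+1}(e/\varpi)$. This proves ii.

iii. Write $\sigma=P_1+\varrho$. For $w\ne0$ let
\[ Z^j(b)=\sum_{r\le b}\log^j(2r)\,(\xi_{v+w,r}-\xi_{v,r}). \]
The joint law of these variables does not depend on $v$ or $N$, as long as the boxes involved do not reach beyond $V_N^o$. By Lemma \ref{lem:box} ii. and summation by parts,
\[ \|Z^j(b')-Z^j(b)\|\le C\log^j(2b)\,(|w|/b)^{1/4},\qquad b'\ge b\ge2|w|. \]
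Also $\|Z^j(2|w|)\|\le C\log^{j+1}(2+|w|)$. So $\Cov(Z^i(b),Z^j(b))$ has a limit of size $O(\log^C(2+|w|))$ as $b\to\infty$, and at $b=R^2$ the error is negligible. For $i=j=0$ the limit is $2\fa(w)$, by \eqref{eq:pot} and Lemma \ref{lem:box} i., ii. This expands the contribution of $P_1$ to $\Gamma_N(w)$. The noise $\epsilon\zeta$ is negligible.

The contribution of $\varrho$ to $\eta_w$ has norm at most $k^Cn^{-J}$. Up to $O(k^Cn^{-J-1})$, it therefore enters $\Gamma_N(w)$ only through its covariance with $\sigma_1(\phi_{v+w}-\phi_v)$. This covariance is at most
\[ C\sum_{r\le R^2}|\varrho(\lambda_r)|\,|u_r(0)-u_r(w)|,\qquad u_r=G_r^\square-G_{r-1}^\square\ge0, \]
in absolute value, and $|\varrho(\lambda_r)|\le o(n^{-J})\log^J(2r)$. We have $\sum_{r\le b}u_r(w)\le\sum_{r\le b}u_r(0)=\log b+O(1)$. Moreover $u_r$ is harmonic in $(1-r,r-1)^2$. Harnack's inequality and the gradient estimate \cite[Section 6.3]{LL} give $|u_r(0)-u_r(w)|\le C|w|u_r(0)/r$ for $r\ge8|w|$. So the sum is $o(n^{-J})\log^{J+1}(2+|w|)$.
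\end{proof}

\section{Proof of Lemma \ref{lem:chaos}}\label{app:chaos}
Put $\tau=e^{-2z}$, and let $E\subset D^l$, $l\ge1$, have Lebesgue measure $|E|$. Let $E_r$ be the set of points of $D^l$ with two coordinates within distance $r$. Choose $a\in(1,2)$ with $a\sigma_0^2<1$. Summing over a partition of $D$ into squares $B$ of side length about $r$, we get
\[ \nu_X^{\otimes l}(E_r)\le C\nu_X(D)^{l-a}\sum_B\nu_X(B)^a\qquad(l\ge2). \]
By Theorem \ref{thm:gmc}, $L_z^X(1_{E_r})\le C\tau^ar^{2(a-1)(1-a\sigma_0^2)}$. On the other hand, \eqref{eq:reg} gives
\[ L_z^X(1_{E\setminus E_r})\le C\tau^l\int_{E\setminus E_r}\exp\Big(4\sum_{i<i'}K_X(x_i,x_{i'})\Big)\dd x\le C\tau^lr^{-2l^2}|E|. \]
Taking $r$ to be a small power of $|E|$ yields $L_z^X(1_E)\le C(\tau+\tau^l)|E|^c$, which also holds for $l=1$. In addition $L_z^X(1_E)\le\sup_tt^le^{-t}$. For $\tau\ge1$ we take a weighted geometric mean of these two bounds. With a smaller $c$, we get $L_z^X(1_E)\le C\tau|E|^c$ for all $\tau$. Integrating over the level sets of $|h|$ proves the first bound in i., with $q=2/c$.

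The fields $X_\varepsilon=\sigma_0\varphi_\varepsilon$ are regular, uniformly in $\varepsilon$. Their covariances converge to $\sigma_0^2G$ in every $L^q$, and $\nu_{X_\varepsilon}\to\nu$ weakly in probability. Hence $L_z^{X_\varepsilon}(h)\to L_z(h)$ for continuous bounded $h$. The finite measure $E\mapsto L_z(1_E)$ thus obeys the same bound, and in particular it has a density. By approximation, the convergence extends to all $h\in\mathcal H$.

For $z\le0$, the negative moments of $Y$ give $L_z(1_{D^l})\le C\E e^{-\nu(D)/2}\le Ce^{6z}$. By Cauchy--Schwarz, a function $h$ on $D^l$ satisfies
\[ |L_z(h)|^2\le L_z(1_{D^l})L_z(h^2)\le Ce^{4z}\|h\|_{2q}^2. \]
Since $\partial_zL_z(h)=-2lL_z(h)+2L_z(h\otimes1_D)$, the bounds on the derivatives follow. This proves i.

For ii., take $X$ independent of $\varphi$. Put $X^t=\sqrt t\,X+\sqrt{1-t}\,X_\varepsilon$ and $\Delta_\varepsilon=K_X-K_{X_\varepsilon}$. The fields $X^t$ are regular, uniformly in $t$ and $\varepsilon$. Gaussian interpolation, as in the proof of Kahane's inequality \cite{Ka}, gives
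\[ \frac{\dd}{\dd t}L_z^{X^t}(h)=L_z^{X^t}(\mathcal D_{\Delta_\varepsilon}h). \]
The three terms of $\mathcal D_{\Delta_\varepsilon}$ arise when none, one or both of the two derivatives fall on $e^{-\nu_{X^t}(D)}$. The terms in which both fall on the same factor $\nu_{X^t}(\dd x_a)$ cancel against the derivative of its normalisation. We apply Taylor's formula on $[0,1]$, bound the remainder by i. and H\"older's inequality, and let $\varepsilon\to0$.\qed

\section{Proof of Proposition \ref{prop:theta}}\label{app:theta}
Let $\mathbb B_\rho=\{w\in\Z^2:0<|w|\le\rho\}$, and let $\Sigma$ be the covariance of $\sigma_1\phi^\circ$. Every Green kernel has the form $\frac\pi2(\mathrm{Id}-P)^{-1}$ with a symmetric contraction $P$. Hence $\Sigma\ge\frac14\mathrm{Id}$ on $\mathbb B_\rho$.

\smallskip\noindent\textit{Step 1: the pinned field.}
Fix $j\ge0$. For $\mathbf w=(w_1,\dots,w_j)$ put
\[ \mathsf T^\rho_{\mathbf w}=\partial_{w_1}\cdots\partial_{w_j}\PP(\sigma_1\phi_w^\circ\le x_w\text{ for all }w\in\mathbb B_\rho)\Big|_{x=2\sigma_1^2\fa}. \]
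This vanishes unless $\mathbf w\in\mathbb B_\rho^j$. We claim that
\begin{equation}\label{eq:T}
\sum_{\mathbf w}|\mathsf T_{\mathbf w}^{\rho'}-\mathsf T_{\mathbf w}^\rho|\le C\rho^{-c},\qquad\rho\le\rho'\le2\rho.
\end{equation}
On $\mathbb B_{2\rho}$ write $\sigma_1\phi^\circ=Z+\frac12\zeta$, with $\zeta$ a standard Gaussian vector independent of $Z$. Let $\bar\phi$ be the average of $\phi^\circ$ over $\mathbb A=\mathbb B_{2\rho}\setminus\mathbb B_\rho$. By \eqref{eq:pot}, $\Var\bar\phi=O(\log\rho)$, and $\Var(\phi_w^\circ-\bar\phi)=\log\rho+O(1)$ for $w\in\mathbb A$. Put $s=(\sigma_1-1)/2>0$. By union bounds, except with probability $O(\rho^{-c})$,
\[ \bar\phi\le s\log\rho,\qquad\max_{\mathbb A}(\phi^\circ-\bar\phi)\le(2+s)\log\rho,\qquad\max_{\mathbb A}|\zeta|\le s\log\rho. \]
For large $\rho$ these inequalities imply that, on $\mathbb A$,
\begin{equation}\label{eq:ann}
\phi^\circ\le2\sigma_1\fa\qquad\text{and}\qquad2\sigma_1^2\fa-Z\ge s\log\rho.
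\end{equation}
Given $Z$, the probability in the definition of $\mathsf T^\rho$ is $\prod_{w\in\mathbb B_\rho}\Phi(2(x_w-Z_w))$, where $\Phi$ is the standard normal distribution function. If the second inequality in \eqref{eq:ann} holds, the additional factors for $\rho'$ differ from $1$ by $O(e^{-c\log^2\rho})$, and their derivatives obey the same bound. This beats the number $O(\rho^{2j})$ of indices. Otherwise we use the bound $C(\log\rho)^{j/2}$ from Theorem \ref{thm:aht}. This proves \eqref{eq:T}.

Summing \eqref{eq:T} over dyadic scales gives a limit $\mathsf T$ such that, for every $C$,
\begin{equation}\label{eq:Tw}
\sum_{\mathbf w}\log^C(2+|\mathbf w|)\,|\mathsf T_{\mathbf w}|<\infty,\qquad\sum_{\mathbf w}\log^C(2+|\mathbf w|)\,|\mathsf T_{\mathbf w}^R-\mathsf T_{\mathbf w}|\approx0.
\end{equation}
For $j=0$ the limit is $\theta$. By \eqref{eq:ann}, for large $\rho$ the probability that $\phi^\circ\le2\sigma_1\fa$ everywhere outside $\mathbb B_\rho$ is at least $\frac12$. The covariances of $\phi^\circ$ are non-negative, so Slepian's lemma gives $\theta\ge\frac12\PP(\phi^\circ\le2\sigma_1\fa\text{ on }\mathbb B_\rho)>0$.

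\smallskip\noindent\textit{Step 2: interpolation.}
On $\mathbb B_R$, the covariance of $\eta$ is $\Sigma_N(w,w')=\Gamma_N(w)+\Gamma_N(w')-\Gamma_N(w-w')$, and $\Sigma_N\ge\epsilon^2\,\mathrm{Id}$. Let $\Gamma_N^*(w)=-\Cov(X_v,\eta_w)$. By Lemma \ref{lem:cov} iii., $\eta_w$ differs negligibly in $L^2$ from $\psi_{v+w}(0,2R^2]-X_v$. This is a difference of two variables with equal variance, so $\Gamma_N^*\approx\Gamma_N$. For real $\gamma$, the Cameron--Martin formula gives $\theta_N(\gamma)=\PP(\eta\le\gamma\Gamma_N^*\text{ on }\mathbb B_R)$.

Put $\Sigma'=\Sigma_N-\Sigma$ and $\Gamma'=\Gamma_N^*-\sigma_1^2\fa$. By Lemma \ref{lem:covexp} iii., their entries are $O(k^C/n)$. Let $\vartheta(t,\gamma)$ be the distribution function of the centred Gaussian vector with covariance $\Sigma+t\Sigma'$, evaluated at $\gamma(\sigma_1^2\fa+t\Gamma')$. Then $\vartheta(1,\gamma)=\theta_N(\gamma)$. By the heat equation, each derivative in $t$ applies to the distribution function the operator
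\[ \frac12\sum_{w,w'}\Sigma'(w,w')\partial_w\partial_{w'}+\gamma\sum_w\Gamma'(w)\partial_w . \]
Since $\Sigma+t\Sigma'\ge c(1-t+\epsilon^2)\mathrm{Id}$, Theorem \ref{thm:aht} gives $|\partial_t^m\vartheta|\le k^Cn^{-m}(1-t+\epsilon^2)^{-m}$ for $\gamma\in[1,3]$. We use Taylor's formula with integral remainder. As $\int_0^1(1-t)^{m-1}(1-t+\epsilon^2)^{-m}\dd t\le Ck$, we obtain
\[ \theta_N(\gamma)=\sum_{i<m}\frac1{i!}\partial_t^i\vartheta(0,\gamma)+\mathsf r(\gamma),\qquad\sup_{[1,3]}|\mathsf r|\le k^Cn^{-m}. \]
By \eqref{eq:thetabd}, Cauchy's formula and Theorem \ref{thm:aht}, $|\mathsf r^{(2l)}|\le k^C$ on $[1,3]$. The Landau--Kolmogorov inequality then gives $|\mathsf r^{(l)}(2)|\le k^Cn^{-m/2}$. This is $o(n^{-J})$ for $m=2J+2$.

Finally, $\partial_\gamma^l\partial_t^i\vartheta(0,2)$ is a finite sum of contractions of the tensors $\mathsf T^R$ with products of entries of $\fa$, $\Gamma'$ and $\Sigma'$. By Lemma \ref{lem:covexp} iii. and \eqref{eq:Tw}, each such contraction has an expansion. For $l=0$ only the term $i=0$ contributes to the leading order, and it converges to $\theta$.\qed

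\end{document}
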